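\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sca}[1]{\langle #1 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\vspace{4pt}\noindent\textbf{#1}}

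\begin{document}

\title[Product systems of Hilbert spaces and their boundary quotients]{Product systems of Hilbert spaces and their boundary quotients: a converse to Cuntz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 46L05, 46L35, 47L55}
\thanks{{\it Key words and phrases:} Product systems, Fell bundles, C*-envelope, purely infinite C*-algebras.}

\begin{abstract}
We prove that every separable unital purely infinite simple C*-algebra is the strong covariance algebra of a Fowler product system of Hilbert spaces over $\bZ_+^2$.
No nuclearity, exactness or UCT assumption is needed.
The only other simple C*-algebras of this form are the irrational rotation algebras.
For product systems in the wider sense of Kakariadis, the same realization holds over every countable Ore semigroup with trivial units that is not totally ordered, and this condition is sharp inside amenable groups.
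Over $\bZ_+^d$ with $d \geq 2$ and over non-abelian braid monoids we can prescribe the grading as well: every separable aperiodic Fell bundle with non-zero fibres, whose unit fibre is unital, purely infinite and simple, is the strong covariance bundle of such a product system of Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{Framework.}
Cuntz \cite{Cun77} attached a purely infinite simple C*-algebra to each Hilbert space of dimension at least two.
In a product system \cite{Arv89, Din91, Fow02} the tensor powers of one Hilbert space, or of one C*-correspondence over a C*-algebra $A$, are replaced by a multiplicative family $X = \{X_p\}_{p \in P}$ over a semigroup.
This paper concerns the case $A = \bC$, where the coefficient algebra carries no information.
For $P = \bZ_+$ the only datum is a dimension.
For $P = \bZ_+^2$ a product system in Fowler's sense amounts to two Hilbert spaces and a single unitary
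\[
E \otimes F \longrightarrow F \otimes E.
\]
We determine the simple C*-algebras that come from such a unitary.

\head{Boundary quotients.}
The right Cuntz-type algebra of a general product system is now known.
Sehnem \cite{Seh19} introduced the strong covariance relations.
The reduced C*-algebra $A \times_{X, \lambda} P$ of the resulting Fell bundle is co-universal \cite{DKKLL22, Kak21, Seh22}, and it is the C*-envelope of the Fock tensor algebra \cite{Seh22}.
Kakariadis \cite{Kak21} proved co-universality for a larger class of product systems, where $X_p X_q$ need not span $X_{pq}$.
He then asked how much of the $\bZ_+$-theory, in particular the K-theory exact sequence and the classification results, survives over other semigroups.
When $A = \bC$ we write $\O_X$ for $\bC \times_{X, \lambda} P$.

\head{Compact alignment.}
The structure theory of these algebras has mostly been developed for compactly aligned systems.
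Simplicity and pure infiniteness were studied by Dinh \cite{Din91} and Fowler \cite{Fow99a, Fow99b}, and periodicity for one-vertex $2$-graphs by Davidson--Yang \cite{DY09}.
Over $\bZ_+^d$, compact alignment forces $\O_X$ to be nuclear.
Much less is known without it.
The result closest to ours is a recent example of Kakariadis--Paraskevas \cite{KP26}: a product system of Hilbert spaces over $\bZ_+^2$ whose Fock algebra contains the full C*-algebra of a free group, and so is not exact.

\head{Models for purely infinite algebras.}
Spielberg \cite{Spi07} and Katsura \cite{Kat08} built graph-like models for all Kirchberg algebras that satisfy the UCT.
They compute the K-theory of a model and then apply the Kirchberg--Phillips theorem, so nuclearity and the UCT are essential to the method.
Kumjian \cite{Kum04} embedded every separable unital C*-algebra in a purely infinite simple Cuntz--Pimsner algebra, by using the given algebra as the coefficient algebra.

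\head{Main results.}
Put briefly, the passage from $\bZ_+$ to $\bZ_+^2$ takes us from the Cuntz algebras to all separable unital purely infinite simple C*-algebras.
We prove the following.
\begin{enumerate}
\item[(I)] \emph{A simple C*-algebra is isomorphic to $\O_X$ for a Fowler product system of separable Hilbert spaces over $\bZ_+^2$ if and only if it is either separable, unital and purely infinite, or an irrational rotation algebra} (Theorem \ref{T:rank two}).
\item[(II)] \emph{Let $P$ be a countable Ore semigroup with trivial units that is not totally ordered.
Then every separable unital purely infinite simple C*-algebra is isomorphic to $\O_X$ for a product system of Hilbert spaces over $P$, in the sense of \cite{Kak21}.
This fails for every totally ordered $P$ in an amenable group} (Theorem \ref{T:Ore}).
\item[(III)] \emph{For a class of semigroups containing $\bZ_+^d$ with $d \geq 2$ and the non-abelian braid monoids, every separable aperiodic Fell bundle with non-zero fibres, whose unit fibre is unital, purely infinite and simple, is the strong covariance bundle of a product system of Hilbert spaces, in the sense of \cite{Kak21}} (Theorem \ref{T:bundle}).
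\end{enumerate}
These results mark the limits of the programme proposed in \cite{Kak21}.
Cuntz's theorem has an analogue for all product systems of Hilbert spaces over $\bZ_+^2$.
On the other hand, the coefficient algebra and the individual fibres put no restriction on the K-theory, and the classification of the algebras $\O_X$ contains that of all separable unital purely infinite simple C*-algebras.

\head{Discussion of results.}
In Section 2 we give a criterion for recognizing $\O_X$: a simple graded C*-algebra that is generated by a product system of Hilbert spaces over an Ore semigroup is its boundary quotient.
We also characterize simplicity over abelian semigroups, which gives the necessity in (I).

In Section 3 we show that a separable unital purely infinite simple C*-algebra $C$ is isomorphic to the algebra obtained by adjoining to it a Hilbert space of isometries on which $C$ acts.
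This supplies an infinite alphabet of isometries inside $C$.
The unitaries that implement the isomorphism come from the contraction mapping principle, and no classification theorem is used.

In Sections 4 and 5 we assemble generating product systems from this alphabet.
Both constructions hide a unitary $c \in C$ in a product $\xi^* \eta$, where $\xi \in X_p$ and $\eta \in X_q$ have incomparable degrees.
This is where compact alignment is given up.

\head{Notes and remarks.}
The algebra of Section 3 is the one studied by Kumjian \cite{Kum04}.
Its approximate realization inside $C$ is due to Ozawa \cite{Oza25}; see also the Toeplitz selflessness of \cite{GJKPR26}.
For nuclear $C$ the ungraded isomorphism follows from \cite{Kum04, Pim97} and the Kirchberg--Phillips theorem, and isomorphism theorems of a similar flavour for reduced free products appear in \cite{Gou26, HP26}.
Proposition \ref{P:rotation} plays the role of the Lin--Phillips uniqueness theorem for $\O_\infty$ \cite{LP95}.
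The compression argument in Theorem \ref{T:simple} follows the pattern of \cite{Cun77, Fow99b}.

\section{Product systems of Hilbert spaces and their boundary quotients}

\subsection{Hilbert spaces in C*-algebras}

Square brackets denote closed linear span, and inner products are linear in the second variable.
A \emph{Hilbert space in} a unital C*-algebra is a closed subspace $M$ with $M^* M \subseteq \bC 1$.
Its inner product is given by $x^* y = \sca{x, y} 1$, so its unit vectors are isometries.
If $M$ and $N$ are two such spaces then $[MN]$ is another, and multiplication identifies it with $M \otimes N$.
We call $M$ and $N$ \emph{orthogonal} if $M^* N = (0)$; their sum is then a Hilbert space, denoted by $M \oplus N$.

A unital C*-algebra $B \neq \bC$ is \emph{purely infinite and simple} if for every non-zero $a \geq 0$ there is an $x$ with $x^* a x = 1$.
Such an algebra contains a sequence of isometries with orthogonal ranges \cite[Section 4.1]{Ror02}.
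Moreover,
\begin{equation}\label{eq:pi}
\text{if } a \geq 0, \ \|a\| = 1 \text{ and } \eps > 0, \text{ then } \|av - v\| \leq \eps \text{ for some isometry } v \in B.
\end{equation}
Indeed, take $v = b^{1/2} x$, where $b = (a - 1 + \eps)_+$ and $x^* b x = 1$.

All groups are countable and discrete.
A C*-algebra $D$ is \emph{$G$-graded} if it carries a coaction $\delta \colon D \to D \otimes \ca_{\max}(G)$ in the sense of \cite{Kak21}.
That is, $\delta$ is an injective $*$-homomorphism and the spaces $D_g := \{x \mid \delta(x) = x \otimes u_g\}$ densely span $D$.
We write $\bE$ for the associated conditional expectation onto $D_e$.
It is faithful when $G$ is abelian.

\subsection{The boundary quotient}

An \emph{Ore pair} $(G, P)$ consists of a group and a unital subsemigroup such that $G = P P^{-1}$ and $P \cap P^{-1} = \{e\}$.
We order $G$ by declaring that $g \leq h$ when $g^{-1} h \in P$.
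This order is directed and left invariant, and $P$ is cofinal.
Limits over $r \in P$ refer to it.

\begin{definition}
A \emph{product system of Hilbert spaces} over $P$ is a family $X = \{X_p\}_{p \in P}$ of non-zero separable closed subspaces of a unital C*-algebra such that
\[
X_e = \bC 1, \qquad X_p X_q \subseteq X_{pq}, \qquad X_p^* X_{pq} \subseteq X_q \qquad \text{for all } p, q \in P.
\]
It is a \emph{Fowler} product system if in addition $[X_p X_q] = X_{pq}$ for all $p, q \in P$.
\end{definition}

These are the product systems of \cite{Kak21} with $A = \bC$ and non-zero separable fibres.
Let $\T(X)$ be the universal Toeplitz algebra of $X$ and let $\lambda$ be the Fock representation on $\bigoplus_{r \in P} X_r$.
The Fock tensor algebra $\T_\lambda(X)^+$ is the closed algebra generated by $\lambda(X)$.
A representation $t$ of $X$ is \emph{Fock-covariant} if the induced map $t_*$ on $\T(X)$ annihilates $\ker \lambda_* \cap \T(X)_e$.
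It is \emph{equivariant} if $\ca(t)$ has a $G$-grading in which $t(X_p)$ has degree $p$.
The following theorem contains all that we need about strong covariance.

\begin{theorem}[{\cite[Sections 4 and 5]{Kak21}; see also \cite{Seh19, Seh22}}]\label{T:known}
The algebra $\O_X := \bC \times_{X, \lambda} P$ is generated by a non-zero equivariant Fock-covariant representation of $X$, and its spectral subspaces form the strong covariance bundle of $X$.
For every non-zero equivariant Fock-covariant representation $t$ there is a $*$-epimorphism $\ca(t) \to \O_X$ that fixes $X$.
If $G$ is abelian, then $\O_X \simeq \cenv(\T_\lambda(X)^+)$.
\end{theorem}

Let $(G, P)$ be an Ore pair.
We say that $X$ \emph{generates the $G$-graded algebra $D$} if $X_p \subseteq D_p$ for all $p \in P$ and $D = \ca(X)$.
In that case let $b \in D_e$ be a finite sum of monomials of degree $e$ in the elements of $X$ and their adjoints.
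For all large $r$, left multiplication by $b$ defines an operator $b_r$ on $X_r$, with $\|b_r\| \leq \|b\|$.
Hence $b \mapsto (b_r)_r$ extends to a unital $*$-homomorphism
\[
\kappa \colon D_e \longrightarrow \prod_{r \in P} \B(X_r) \Big/ \{ (b_r)_r \mid \lim_r \|b_r\| = 0 \}.
\]
By approximation, for every $b \in D_e$ and every lift $(b_r)_r$ of $\kappa(b)$ we have
\begin{equation}\label{eq:kappa}
\lim_r \, \sup \{ \| b \zeta - b_r \zeta \| \mid \zeta \in X_r, \|\zeta\| = 1 \} = 0.
\end{equation}

\begin{proposition}\label{P:recognition}
Let $(G, P)$ be an Ore pair and let $X$ be a product system of Hilbert spaces over $P$ that generates the $G$-graded algebra $D$.
\begin{enumerate}
\item[\textup{(a)}] If $D$ is simple, then $D \simeq \O_X$.
\item[\textup{(b)}] If $D_e$ is simple, then $\{D_g\}_{g \in G}$ is isomorphic to the strong covariance bundle of $X$.
\item[\textup{(c)}] If $D = \O_X$, then $\kappa$ is injective.
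\end{enumerate}
\end{proposition}

\begin{proof}
For $y \in D$ set $\|y\|_r := \sup\{ \|y \zeta\| \mid \zeta \in X_r, \|\zeta\| = 1\}$.
Then
\[
J := \{ y \in D \mid \lim_r \|y\|_r = 0 \}
\]
is a closed left ideal that does not contain $1$.
For a unit vector $\xi \in X_p$ and $r \geq p$ we have $\|y \xi\|_r \leq \|y\|_{pr}$ and $\|y \xi^*\|_r \leq \|y\|_{p^{-1} r}$, and so $J$ is two-sided.
By (\ref{eq:kappa}) we have $\ker \kappa = J \cap D_e$.
In particular $\kappa$ is injective in cases (a) and (b).

Let $t$ be the inclusion of $X$ in $D$.
If $b \in \T(X)$ is a finite sum of monomials of degree $e$, then $t_*(b)_r = \lambda_*(b)|_{X_r}$ for all large $r$.
Therefore $\|\kappa(t_*(b))\| \leq \|\lambda_*(b)\|$ for every $b \in \T(X)_e$.
In cases (a) and (b) it follows that $t$ is Fock-covariant, and Theorem \ref{T:known} gives an equivariant $*$-epimorphism $D \to \O_X$.
In case (a) it is injective.
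In case (b) it is injective on $D_e$, and thus it maps each $D_g$ isometrically onto $(\O_X)_g$.

For (c), the ideal generated by $\ker \kappa$ lies in $J$, so it is proper.
As it is generated in degree $e$, the coaction descends to the quotient.
The image of $X$ there is a non-zero equivariant Fock-covariant representation, and Theorem \ref{T:known} provides an inverse for the quotient map.
\end{proof}

\subsection{Simplicity over abelian semigroups}

In this subsection $G$ is abelian and $D = \O_X$.
The unit vectors of the fibres of $X$ form a semigroup $\U$ of isometries.
For $y \in D$ and $\zeta \in \U$ we write
\[
y_\zeta := \zeta^* y \zeta \qquad \text{and} \qquad \nu(y) := \inf_{\zeta \in \U} \|y_\zeta\|.
\]
Then $(y_\zeta)_\eta = y_{\zeta \eta}$, and so $\nu(y_\zeta) \geq \nu(y)$.
Since $G$ is abelian, the map $y \mapsto y_\zeta$ preserves every $D_g$.
Let $\Pi$ be the set of $g \in G$ such that $\nu$ does not vanish identically on $D_g$.

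\begin{proposition}\label{P:periods}
The set $\Pi$ is a subgroup of $G$.
There are unitaries $v_g \in D_g$ and scalars $\chi_g(p) \in \bT$, multiplicative in both $g \in \Pi$ and $p \in P$, such that
\[
v_g \zeta = \chi_g(p) \, \zeta v_g \quad \text{for all } \zeta \in X_p.
\]
\end{proposition}

\begin{proof}
For $0 < \delta < 1/4$, call a homogeneous contraction $y$ \emph{$\delta$-periodic} if $\nu(y) \geq 1 - \delta$.
We write $\approx$ for equality up to an error that tends to zero with $\delta$, uniformly in all other data.

First we show that a $\delta$-periodic $b \in D_e$ satisfies $b \approx \mu 1$ for some $\mu \in \bT$.
Let $(b_r)_r$ be a contractive lift of $\kappa(b)$.
By (\ref{eq:kappa}) there is an $r_0$ such that $\|b_\zeta - \sca{\zeta, b_r \zeta} 1\| \leq \delta$ for all $r \geq r_0$ and all unit vectors $\zeta \in X_r$.
For these $r$ the numerical range of $b_r$ is a convex subset of the annulus $\{1 - 2\delta \leq |z| \leq 1\}$, so it has diameter at most $4 \sqrt{\delta}$.
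Fix a unit vector $\zeta_0 \in X_{r_0}$ and set $\mu_0 := \sca{\zeta_0, b_{r_0} \zeta_0}$.
Each $X_r$ with $r \geq r_0$ contains a unit vector of the form $\zeta_0 \eta$, and $\|b_{\zeta_0 \eta} - \mu_0 1\| \leq \delta$.
Thus the numerical range of $b_r$ has a point within $2 \delta$ of $\mu_0$.
Since the norm is at most twice the numerical radius and $\kappa$ is isometric, we get $\|b - \mu_0 1\| \leq 8 \sqrt{\delta} + 4 \delta$.
As $|\mu_0| \approx 1$, the claim follows.

Now let $y$ be $\delta$-periodic.
Then so are $y^*$ and all $y_\zeta$.
Since $(y^* y)_\zeta \geq (y_\zeta)^* y_\zeta$, the first step gives $y^* y \approx 1$, and likewise $y y^* \approx 1$.
The same applies to $y_\zeta$, and so
\[
(y \zeta - \zeta y_\zeta)^* (y \zeta - \zeta y_\zeta) = (y^* y)_\zeta - (y_\zeta)^* y_\zeta \approx 0.
\]
If $z$ is $\delta$-periodic of the same degree as $y$, then $(y^* z)_\zeta \approx (y_\zeta)^* z_\zeta$, whose norm is $\approx 1$.
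The first step applied to $y^* z$ shows that $z \approx \mu y$ for some $\mu \in \bT$.

Let $g \in \Pi$ and choose $y \in D_g$ with $\nu(y) > 0$.
If $(1 - \delta) \|y_\zeta\| \leq \nu(y)$, then $y_\zeta / \|y_\zeta\|$ is $\delta$-periodic.
So $D_g$ contains $\delta$-periodic elements for every $\delta$.
By the previous paragraph, after multiplying by unimodular scalars we can extract from them a Cauchy sequence with $\delta \to 0$.
Its limit $v_g$ is $\delta$-periodic for every $\delta$, so the relations above hold exactly.
That is, $v_g$ is a unitary, it is the only contraction in $D_g$ with $\nu = 1$ up to a scalar, and $v_g \zeta = \zeta (v_g)_\zeta \in \bT \zeta v_g$ for all $\zeta \in \U$.
Every non-zero vector of $X_p$ is thus an eigenvector for conjugation by $v_g$, and so the eigenvalue $\chi_g(p)$ depends only on $p$.
Finally, these commutation relations give $\nu(v_g v_h^*) = 1$, from which the remaining assertions follow.
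\end{proof}

\begin{theorem}\label{T:simple}
Let $(G, P)$ be an Ore pair with $G$ abelian and let $X$ be a product system of Hilbert spaces over $P$.
Then $\O_X$ is simple if and only if it has no central unitary of degree $g \neq e$.
In that case, either $\O_X$ is purely infinite, or all $X_p$ are one-dimensional and $\O_X$ is a twisted group C*-algebra of $G$.
\end{theorem}

\begin{proof}
The condition is clearly necessary, so assume that it holds.
The characters $g \mapsto \chi_g(p)$, for $p \in P$, form a subsemigroup of the compact group $\wh{\Pi}$, and its closure is a subgroup.
If $g$ lies in the annihilator of this subgroup then $v_g$ is central, and so $g = e$.
Hence the subsemigroup is dense in $\wh{\Pi}$.

Let $a \geq 0$ be non-zero and scale it so that $\|\bE(a)\| = 2$.
Choose a finite set $\Gamma \subseteq G \setminus \{e\}$ and $a_g \in D_g$ such that $\|a - \bE(a) - \sum_{g \in \Gamma} a_g\| < 1/4$.
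By (\ref{eq:kappa}) and Proposition \ref{P:recognition}(c), we can choose $\zeta \in \U$ so that $\bE(a)_\zeta$ is as close as we like to a scalar $\mu \geq 1$.
Now multiply $\zeta$ on the right by further elements of $\U$, once for each $g \in \Gamma$.
If $g \notin \Pi$, we can make $(a_g)_\zeta$ arbitrarily small.
If $g \in \Pi$, write $a_g = v_g b$ with $b \in D_e$; then $(a_g)_\zeta \in \bT v_g b_\zeta$, which by (\ref{eq:kappa}) we can make arbitrarily close to a multiple of $v_g$.
Each step preserves the earlier estimates.
We thus obtain $\zeta \in \U$ and scalars $\mu_g$ such that
\[
\Big\| a_\zeta - \mu 1 - \sum_{g \in \Gamma \cap \Pi} \mu_g v_g \Big\| < \frac{1}{2}.
\]
By approximating the Haar measure of $\wh{\Pi}$ we find $p_1, \dots, p_n \in P$ with
\[
\sum_{g \in \Gamma \cap \Pi} |\mu_g| \, \Big| \frac{1}{n} \sum_{i=1}^n \chi_g(p_i) \Big| < \frac{1}{2}.
\]
For unit vectors $\zeta_i \in X_{p_i}$ we get $\| \frac{1}{n} \sum_i a_{\zeta \zeta_i} - \mu 1 \| < 1$.
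So the ideal generated by $a$ contains an invertible element, and $\O_X$ is simple.

Suppose that $\dim X_q \geq 2$ for some $q$.
Choose orthonormal vectors $\eta_1, \dots, \eta_n \in X_{q^n}$ and set $x := n^{-1/2} \sum_i \eta_i \zeta_i$.
Then $x$ is an isometry, and
\[
x^* v_g x = \chi_g(q^n) \Big( \frac{1}{n} \sum_{i=1}^n \chi_g(p_i) \Big) v_g.
\]
Hence the positive element $x^* \zeta^* a \zeta x$ is invertible, and $\O_X$ is purely infinite.
If instead all fibres are one-dimensional, then $\kappa(1 - \zeta \zeta^*) = 0$ for all $\zeta \in \U$.
The elements of $\U$ are then unitaries that commute up to scalars, and each $D_g$ is spanned by one unitary.
\end{proof}

\section{Toeplitz algebras of representations}

Let $C$ be a unital C*-algebra and let $\pi$ be a unital representation of $C$ on a Hilbert space $H$.
A \emph{realization} of $H$ in a C*-algebra $Q$ that contains $C$ unitally is a linear map $\sigma \colon H \to Q$ with
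\[
\sigma(h)^* \sigma(k) = \sca{h, k} 1 \quad \text{and} \quad c \, \sigma(h) = \sigma(\pi(c) h) \quad \text{for all } h, k \in H, \ c \in C.
\]
We write $\T(C, H)$ for the universal C*-algebra generated by $C$ and a realization of $H$.
It is the Toeplitz--Pimsner algebra \cite{Pim97} of the C*-correspondence $H \otimes C$, and it contains $C$.
We identify $H$ with its image, so that $H$ is a Hilbert space in $\T(C, H)$ and $c h = \pi(c) h$.

Suppose that $C$ is $G$-graded and that $H = \bigoplus_{g \in G} H_g$ with $C_g H_k \subseteq H_{gk}$.
By universality, the coaction of $C$ extends to a $*$-homomorphism on $\T(C, H)$ that sends $h \in H_g$ to $h \otimes u_g$.
The trivial character of $G$ provides a left inverse, and so $\T(C, H)$ is $G$-graded.

\subsection{Rotating one realization to another}

Orthogonal realizations are approximately unitarily equivalent, through unitaries that almost commute with $C$.

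\begin{proposition}\label{P:rotation}
Let $\sigma, \tau \colon H \to Q$ be realizations with orthogonal ranges, and let $a \in \B(H)$ be a positive finite rank operator with $\|a\| < \frac{\pi}{2}$.
Then there is a unitary $u \in Q$ such that
\[
\| u c - c u \| \leq \| a \pi(c) - \pi(c) a \|
\quad \text{and} \quad
\| u \sigma(h) u^* - \tau(h) \| \leq \| \cos(a) h \| + \| h - \sin(a) h \|
\]
for all $c \in C$ and $h \in H$.

Let $h_1, \dots, h_m$ be an orthonormal basis of the range of $a$ that consists of eigenvectors.
If $Q_0 \subseteq Q$ is a unital C*-subalgebra with $\tau(h_i) Q_0 \sigma(h_i)^* \subseteq Q_0$ for all $i$, then $u$ can be taken in $Q_0$.
\end{proposition}

\begin{proof}
Write $\sigma_1 := \sigma$ and $\sigma_2 := \tau$, and let $\theta_{h,k}$ be the rank one operator $h \sca{k, \cdot}$.
By orthogonality there is a $*$-homomorphism
\[
\Phi \colon \K(H) \otimes M_2(Q) \longrightarrow Q; \quad \theta_{h, k} \otimes [x_{ij}] \mapsto \sum_{i,j} \sigma_i(h) \, x_{ij} \, \sigma_j(k)^*.
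\]
It is a $C$-bimodule map, where $C$ acts on the first tensor factor through $\pi$.
For a unitary $u \in Q$ set
\[
R_u := \begin{bmatrix} 0 & -u^* \\ u & 0 \end{bmatrix}
\quad \text{and} \quad
\Lambda(u) := \exp \Phi(a \otimes R_u).
\]
Since $R_u^* = -R_u$, the element $\Lambda(u)$ is a unitary.
Since $R_u^2 = -1$, we have
\[
\Lambda(u) = 1 + \Phi\big( (\cos(a) - 1) \otimes 1 + \sin(a) \otimes R_u \big).
\]
Therefore $\|\Lambda(u) - \Lambda(u')\| \leq \sin(\|a\|) \, \|u - u'\|$.
So $\Lambda$ is a strict contraction of the unitary group of $Q$, which is a complete metric space.
Let $u$ be its fixed point.

A skew-adjoint element $x$ satisfies $\|e^x c - c e^x\| \leq \|x c - c x\|$.
Taking $x = \Phi(a \otimes R_u)$ gives the first estimate.
The second one follows from the identity
\[
u \sigma(h) = \Lambda(u) \sigma(h) = \sigma(\cos(a) h) + \tau(\sin(a) h) \, u,
\]
after multiplying by $u^*$ on the right.
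Finally, if $a h_i = t_i h_i$, then
\[
\Phi(a \otimes R_u) = \sum_{i=1}^m t_i \big( \tau(h_i) u \sigma(h_i)^* - \sigma(h_i) u^* \tau(h_i)^* \big).
\]
Hence $\Lambda$ preserves the unitary group of $Q_0$, and its fixed point lies there.
\end{proof}

\subsection{The isomorphism}

Following \cite{KM18}, a Fell bundle $\{\B_g\}_{g \in G}$ is \emph{aperiodic} if for every $b \in \B_g$ with $g \neq e$, every non-zero hereditary subalgebra of $\B_e$ contains positive elements $a$ of norm one with $\|a b a\|$ arbitrarily small.
The condition is empty when $G$ is trivial.

\begin{proposition}\label{P:absorb}
Let $C$ be a separable unital $G$-graded C*-algebra such that $C_e$ is purely infinite and simple and $\{C_g\}_{g \in G}$ is aperiodic.
Let $\omega$ be a pure state of $C_e$, and let $H$ be the direct sum of a sequence of copies of the GNS space of $\omega \bE$, with cyclic vectors $\Omega_i$ and grading $H_g := \bigoplus_i [C_g \Omega_i]$.
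Then there is an equivariant $*$-isomorphism $C \to \T(C, H)$.
\end{proposition}

\begin{proof}
Set $D := \T(C, H)$ and $Q := \ell^\infty(D) / c_0(D)$, and view $D \subseteq Q$ through the constant sequences.
For a closed subspace $V \subseteq D$ let $V^\infty$ be the image of $\ell^\infty(V)$ in $Q$.

We claim that there are isometries $v_n \in C_e$ such that
\begin{equation}\label{eq:excise}
\lim_n \| v_n^* c v_n - \omega \bE(c) 1 \| = 0 \quad \text{for all } c \in C.
\end{equation}
By separability it is enough to treat finitely many homogeneous elements up to a given error.
The excision theorem \cite{AAP86} gives a positive $a \in C_e$ of norm one such that $\|a (c - \omega(c) 1) a\|$ is small for the given elements $c$ of degree $e$.
By (\ref{eq:pi}) we may replace $a$ by an isometry $v \in C_e$.
If $c \in C_g$ with $g \neq e$, then aperiodicity and (\ref{eq:pi}), applied to $v^* c v$, give an isometry $v' \in C_e$ such that $\|(v v')^* c (v v')\|$ is small.
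Passing from $v$ to $v v'$ preserves the earlier estimates, and the claim follows after finitely many steps.

Let $(s_j)_j$ be isometries in $C_e$ with orthogonal ranges.
For $h \in H$ and every $n$ we have $\sum_j \|(v_n s_j)^* h\|^2 \leq \|h\|^2$.
As $H$ is separable, there are integers $m_n$ such that $\lim_n \|(v_n s_{m_n + i})^* h\| = 0$ for all $i$ and all $h \in H$.
Let $V_i \in C_e^\infty$ be the class of $(v_n s_{m_n + i})_n$.
Together with (\ref{eq:excise}) this gives
\[
V_i^* c V_j = \delta_{ij} \, \omega \bE(c) 1 \quad \text{for all } c \in C, \qquad \text{and} \qquad V_i^* H = (0).
\]
Hence $\sigma(c \Omega_i) := c V_i$ defines a realization $\sigma \colon H \to C^\infty$ with $\sigma(H_g) \subseteq C_g^\infty$.
Its range is orthogonal to that of the inclusion $\tau \colon H \to Q$.

Take an increasing sequence of finite rank projections on $H$ that converges strongly to the identity, with ranges spanned by homogeneous vectors.
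By \cite{Arv77} its convex hull contains an approximate unit $(e_n)_n$ for $\K(H)$ that is quasi-central for $\pi(C)$.
Apply Proposition \ref{P:rotation} with $a = (\frac{\pi}{2} - \frac{1}{n}) e_n$ and $Q_0 = D_e^\infty$.
This is allowed because $a$ is diagonalized by homogeneous vectors.
We obtain unitaries $u_n \in D_e^\infty$ such that $\|u_n c - c u_n\| \to 0$ for all $c \in C$ and $\|u_n^* h u_n - \sigma(h)\| \to 0$ for all $h \in H$.
Each $u_n$ lifts to a sequence of unitaries of $D_e$, and each $\sigma(h)$ lifts to a sequence in $C$.
A diagonal choice then yields unitaries $w_n \in D_e$ such that
\begin{equation}\label{eq:intertwine}
\lim_n \|w_n c - c w_n\| = 0 \quad \text{and} \quad \lim_n \dist(w_n^* x w_n, C) = 0
\end{equation}
for all $c \in C$ and $x \in H$.
The elements $x$ that satisfy the second condition form a C*-algebra containing $C$ and $H$, so it holds for all $x \in D$.

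We finish with Elliott's one-sided intertwining \cite[Proposition 2.3.5 and its proof]{Ror02}.
For a unital inclusion $C \subseteq D$ of separable C*-algebras satisfying (\ref{eq:intertwine}), it produces a $*$-isomorphism $C \to D$ as a point-norm limit of conjugations by finite products of the $w_n$.
Since the $w_n$ have degree $e$, this isomorphism maps $C_g$ into $D_g$ for all $g \in G$.
\end{proof}

\begin{remark}\label{R:regrade}
Let $C$ be separable, unital, purely infinite and simple, and let $H_\omega$ be the GNS space of a pure state.
By Proposition \ref{P:absorb} for the trivial group, $\T(C, H) \simeq C$ whenever $H$ is a countably infinite multiple of $H_\omega$.
We may afterwards grade $\T(C, H)$ by any group, by placing $C$ in degree $e$ and assigning a degree to each copy of $H_\omega$.
\end{remark}

\section{Realization by Fowler product systems}

If $E$ and $F$ are non-zero separable Hilbert spaces in a C*-algebra and $[EF] = [FE]$, then $X_{(i,j)} := [E^i F^j]$ defines a Fowler product system over $\bZ_+^2$.
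We will start with orthogonal spaces $S$ and $T$, for which $[ST]$ and $[TS]$ are orthogonal as well, and deform them until they commute.
The deformation is the following.

\begin{proposition}\label{P:bend}
Let $M$ and $Z$ be orthogonal Hilbert spaces in a unital C*-algebra, and let $n$ be an isometry in that algebra.
Let $\alpha$ be a linear isometry from a closed subspace of $M$ into $M n \oplus Z$, and set
\[
\wh{\alpha}(s) := s (1 - n n^*) + \alpha(s) n^*.
\]
\begin{enumerate}
\item[\textup{(a)}] We have $\wh{\alpha}(s')^* \wh{\alpha}(s) = \sca{s', s} 1$ for all $s, s'$ in the domain of $\alpha$.
\item[\textup{(b)}] If $\alpha$ maps $M$ onto $M n \oplus Z$ and $K$ is a Hilbert space in the algebra with $n \in K$, then
\[
[\wh{\alpha}(M) K] = [M K] \oplus Z \quad \text{and} \quad M \subseteq \ca(\wh{\alpha}(M), n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M^* \alpha(s) \subseteq \bC n$, the cross terms in $\wh{\alpha}(s')^* \wh{\alpha}(s)$ vanish.
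The remaining terms add up to $\sca{s', s}(1 - n n^*) + \sca{s', s} n n^*$, which proves (a).

For (b), observe that $\wh{\alpha}(s) n = \alpha(s)$, whereas $\wh{\alpha}(s) x = s x$ for $x \in K \ominus \bC n$.
This gives the first assertion.
It also shows that $\ca(\wh{\alpha}(M), n)$ contains $M n$, and hence it contains every $s = \wh{\alpha}(s)(1 - n n^*) + (s n) n^*$.
\end{proof}

\begin{theorem}\label{T:rank two}
The following are equivalent for a simple C*-algebra $C$:
\begin{enumerate}
\item[\textup{(i)}] $C \simeq \O_X$ for a Fowler product system $X$ of Hilbert spaces over $\bZ_+^2$.
\item[\textup{(ii)}] $C \simeq \cenv(\T_\lambda(X)^+)$ for a Fowler product system $X$ of Hilbert spaces over $\bZ_+^2$.
\item[\textup{(iii)}] Either $C$ is separable, unital and purely infinite, or $C$ is an irrational rotation algebra.
\end{enumerate}
In the purely infinite case, all $X_p$ with $p \neq 0$ can be taken to be infinite dimensional.
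\end{theorem}

\begin{proof}
Items (i) and (ii) are equivalent by Theorem \ref{T:known}, and they imply (iii) by Theorem \ref{T:simple}.
For an irrational rotation algebra, take $E$ and $F$ to be the lines through its two generators and apply Proposition \ref{P:recognition}(a).

Now let $C$ be separable, unital and purely infinite, and let $H_\omega$ be the GNS space of a pure state.
Let $W$ be one copy of $H_\omega$ with cyclic unit vector $w$.
For $k \geq 0$ let $S_k$ and $T_k$ be countably infinite multiples of $H_\omega$, and set
\[
S := \bigoplus_{k \geq 0} S_k, \qquad T := \bigoplus_{k \geq 0} T_k, \qquad D := \T(C, S \oplus T \oplus W).
\]
By Remark \ref{R:regrade} we have $D \simeq C$, and we grade $D$ by $\bZ^2$ so that
\[
\deg C = (0,0), \quad \deg S = (1,0), \quad \deg T = (0,1), \quad \deg W = (-1, 1).
\]
In view of Proposition \ref{P:recognition}(a), it suffices to find Hilbert spaces $E \subseteq D_{(1,0)}$ and $F \subseteq D_{(0,1)}$ with $[EF] = [FE]$ and $\ca(E, F) = D$.
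Fix unit vectors $m \in S_0$ and $n \in T_0$.

\smallskip

\noindent
\emph{Step 1: the space $E$.}
We define a $C$-module isometry $\alpha$ on $S$ by recursion, and we form $\wh{\alpha}$ with the isometry $n$.
Set $\Sigma_{-1} := S_0 n$ and $\alpha(s) := s n$ for $s \in S_0$, so that $\wh{\alpha}$ is the identity on $S_0$.
Suppose that $\alpha$ has been defined as a $C$-module unitary from $S_0 \oplus \dots \oplus S_k$ onto $\Sigma_{k-1}$.
Set
\[
E_k := \wh{\alpha}(S_0 \oplus \dots \oplus S_k)
\quad \text{and} \quad
\Sigma_k := S n \oplus [T E_k] \oplus [W E_k E_k].
\]
By Proposition \ref{P:bend}(a) and induction, $E_k$ is a Hilbert space of degree $(1,0)$.
Hence $\Sigma_k$ is a Hilbert space of degree $(1,1)$ that contains $\Sigma_{k-1}$.
The algebra $C$ acts on each summand of $\Sigma_k$ through its first tensor factor, and so $\Sigma_k \ominus \Sigma_{k-1}$ is a countable multiple of $H_\omega$.
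The multiplicity is infinite because this space contains $[T \wh{\alpha}(S_k)]$.
We can therefore extend $\alpha$ by a $C$-module unitary from $S_{k+1}$ onto $\Sigma_k \ominus \Sigma_{k-1}$.

In the limit we obtain a Hilbert space $E := \wh{\alpha}(S)$ of degree $(1,0)$ that contains $S_0$, and a unitary
\begin{equation}\label{eq:alpha}
\alpha \colon S \longrightarrow S n \oplus [T E] \oplus [W E E].
\end{equation}
Since $c \, \wh{\alpha}(s) = \wh{\alpha}(c s)$ for $c \in C$, we also have $C E \subseteq E$.

\smallskip

\noindent
\emph{Step 2: the space $F$.}
Let $(c_j)_{j \geq 0}$ be unitaries that generate $C$, with $c_0 = 1$, and let $(\xi_j)_{j \geq 0}$ be an orthonormal basis of $S_0$.
The isometries $\xi_j w c_j$ have orthogonal ranges, so they span a Hilbert space $R$ of degree $(0,1)$, and $w^* R = (0)$.
Write $W' := W \ominus \bC w$ and $S' := S \ominus S_0$.

We define a linear isometry $\beta$ on $T$ by recursion, and we form $\wh{\beta}$ with the isometry $m$.
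Set $\Theta_{-1} := T_0 m$ and $\beta(t) := t m$ for $t \in T_0$.
Suppose that $\beta$ has been defined as a unitary from $T_0 \oplus \dots \oplus T_k$ onto $\Theta_{k-1}$, and that
\begin{equation}\label{eq:kill}
w^* \Theta_{k-1} = (0) = (S_0 w)^* \Theta_{k-1}.
\end{equation}
The space $T$ is also annihilated by $w^*$ and $(S_0 w)^*$, and hence so is the range of $\wh{\beta}$.
Thus
\[
F_k' := R \oplus \wh{\beta}(T_0 \oplus \dots \oplus T_k)
\]
is a Hilbert space of degree $(0,1)$ with $w^* F_k' = (0)$.
It follows that the summands of
\[
\Theta_k := T m \oplus [W' E E] \oplus [S' w E] \oplus [S F_k']
\]
are orthogonal, and that $\Theta_k$ again satisfies (\ref{eq:kill}).
This is a Hilbert space of degree $(1,1)$ that contains $\Theta_{k-1}$.
The complement $\Theta_k \ominus \Theta_{k-1}$ is separable, and it is infinite dimensional as it contains $[S \wh{\beta}(T_k)]$.
We extend $\beta$ by any unitary from $T_{k+1}$ onto it.

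In the limit we obtain a Hilbert space $F' := R \oplus \wh{\beta}(T)$ with $w^* F' = (0)$, and a unitary
\begin{equation}\label{eq:beta}
\beta \colon T \longrightarrow T m \oplus [W' E E] \oplus [S' w E] \oplus [S F'].
\end{equation}
Set $F := w E \oplus F'$.
This is a Hilbert space of degree $(0,1)$ that contains $T_0$.

\smallskip

\noindent
\emph{Step 3: commutation.}
Since $n \in F$, Proposition \ref{P:bend}(b) and (\ref{eq:alpha}) give
\[
[E F] = [S F] \oplus [T E] \oplus [W E E].
\]
We have $[R E] = [S_0 w E]$, because $c_j E = E$ for all $j$.
Since $m \in E$, Proposition \ref{P:bend}(b) and (\ref{eq:beta}) give
\begin{align*}
[F E] & = [w E E] \oplus [R E] \oplus [\wh{\beta}(T) E] \\
& = [w E E] \oplus [S_0 w E] \oplus [T E] \oplus [W' E E] \oplus [S' w E] \oplus [S F'].
\end{align*}
In the last line, the first and the fourth summands add up to $[W E E]$.
The second, the fifth and the sixth add up to $[S F]$.
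Hence $[F E] = [E F]$.

\smallskip

\noindent
\emph{Step 4: generation.}
By Proposition \ref{P:bend}(b), the algebra $\ca(E, F)$ contains $S$ and $T$.
It contains $w c_j = \xi_j^* (\xi_j w c_j)$ for every $j$, and in particular it contains $w$.
Thus it contains every $c_j = w^* (w c_j)$, and so it contains $C$ and $W = [C w]$.
Therefore $\ca(E, F) = D$.
\end{proof}

\section{Realization over Ore semigroups}

\subsection{Product systems of admissible words}

Let $(G, P)$ be an Ore pair such that $P$ is not totally ordered.
Fix incomparable elements $p, q \in P$ and set
\[
g := p^{-1} q \notin P \cup P^{-1}, \qquad L := P^{-1} P \setminus P^{-1}, \qquad \Delta := G \setminus (P^{-1} \cup \{g\}).
\]
Both $L$ and $\Delta$ contain $P \setminus \{e\}$, and $g \in L$.
Let $C$ be a separable unital $G$-graded C*-algebra, and let $H = \bigoplus_{j \geq 0} H^j$ be a direct sum of separable graded representation spaces of $C$.
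We assume that
\begin{equation}\label{eq:letters}
H^j_k \neq (0) \quad \text{for all } j \geq 0 \text{ and } k \in L,
\end{equation}
and we work in the $G$-graded algebra $D := \T(C, H)$.

A \emph{letter} of \emph{colour} $j$ and degree $k$ is a vector in $H^j_k$.
A \emph{word} is a product $h_1 \cdots h_n$ of $n \geq 1$ letters.
It is \emph{admissible} if none of its suffixes $h_i \cdots h_n$, for $1 \leq i \leq n$, has degree in $P^{-1}$.
We assign a \emph{type} to every word with degree in $\Delta$.
If its last letter has degree $g$, then it has at least two letters, and its type is the colour of the penultimate one.
Otherwise its type is $0$.
For $f \in \Delta$ let $Y^j_f$ be the closed span of the admissible words of degree $f$ and type $j$.

\begin{proposition}\label{P:words}
The spaces $Y^j_f$ have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Let $x \in D_k$ be a letter, the adjoint of a letter, or an element of $C_k$.
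If both $f$ and $kf$ lie in $\Delta$, then $x Y^j_f \subseteq Y^j_{kf}$.
\item[\textup{(b)}] For $r \in P \setminus \{e\}$ the spaces $Y^j_r$, for $j \geq 0$, are mutually orthogonal Hilbert spaces.
\item[\textup{(c)}] For $r, s \in P \setminus \{e\}$ we have $Y^i_r Y^j_s \subseteq Y^j_{rs}$ and $(Y^i_r)^* Y^j_{rs} \subseteq Y^j_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note first that if a word and one of its suffixes both have degree in $\Delta$, then they have the same type.
This is because the suffix is not a single letter of degree $g$.

(a) Multiplying by a letter creates one new suffix, whose degree $kf$ is not in $P^{-1}$.
Multiplying by the adjoint of a letter either gives zero, or deletes the first letter up to a scalar; what remains is non-empty since its degree is $kf \neq e$.
In both cases the type is preserved.
An element of $C_k$ changes only the first letter and keeps its colour, so admissibility is preserved.
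So is the type: this is clear for words of length at least two, and a single letter has type $0$ both before and after.

(b) and (c) Let $x$ and $y$ be admissible words of degrees $r$ and $s$ in $P \setminus \{e\}$.
A suffix of $xy$ is either a suffix of $y$, or has degree $k s$ where $k$ is the degree of a suffix of $x$.
If $k s \in P^{-1}$ then $k \in P^{-1}$, which is excluded.
So $x y$ is admissible, and it has the type of $y$.

Next let $x = h_1 \cdots h_m$ and $z = k_1 \cdots k_n$ be admissible of degrees $r$ and $rs$, where now $s = e$ is allowed, and suppose that $x^* z \neq 0$.
Then the first $\min(m, n)$ letters of $x$ and $z$ have matching degrees and colours.
If $m > n$, then $h_{n+1} \cdots h_m$ has degree $s^{-1}$, which is impossible.
If $m = n$, then $s = e$, the product $x^* z$ is a scalar, and the two words have the same type.
If $m < n$, then $x^* z$ is a multiple of the admissible word $k_{m+1} \cdots k_n$ of degree $s$; so $s \neq e$, and this word has the type of $z$.
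This proves (b) and the second part of (c).
\end{proof}

Consider the unital C*-algebra
\[
N := \{ x \in D_e \mid x Y^j_r \subseteq Y^j_r \text{ and } x^* Y^j_r \subseteq Y^j_r \text{ for all } j \geq 0, \ r \in P \setminus \{e\} \}.
\]
By Proposition \ref{P:words}(a) it contains $C_e$.

\begin{proposition}\label{P:encode}
For every separable unital C*-subalgebra $N_0 \subseteq N$ there is a product system $X$ of Hilbert spaces over $P$, with $X_r \subseteq D_r$ for all $r \in P$, such that $\ca(X)$ contains $N_0$ and all $H_k$ with $k \in L$.
\end{proposition}

\begin{proof}
Choose unitaries $(c_j)_{j \geq 0}$ that generate $N_0$, with $c_0 = 1$.
Set $X_e := \bC 1$ and
\[
X_r := \bigoplus_{j \geq 0} Y^j_r \, c_j \quad \text{for } r \in P \setminus \{e\}.
\]
By Proposition \ref{P:words}(b) this is a Hilbert space, and it is non-zero because it contains $H_r$.
For $r, s \in P \setminus \{e\}$, Proposition \ref{P:words}(c) and the definition of $N$ give
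\[
(Y^i_r c_i)(Y^j_s c_j) \subseteq Y^i_r Y^j_s c_j \subseteq Y^j_{rs} c_j
\quad \text{and} \quad
(Y^i_r c_i)^* (Y^j_{rs} c_j) \subseteq c_i^* Y^j_s c_j \subseteq Y^j_s c_j.
\]
Hence $X$ is a product system.

Let $k = r^{-1} s \in L$ with $r, s \in P$; then $s \neq e$.
If $r = e$, then $H_k \subseteq X_k$.
Otherwise take a unit vector $y \in H^0_r \subseteq X_r$.
Then $y H_k \subseteq Y^0_s \subseteq X_s$, and so $H_k = y^* (y H_k)$ lies in $\ca(X)$.
Finally, for unit vectors $y \in H^j_p$ and $w \in H^0_g$, the word $y w$ is admissible of degree $q$ and type $j$.
Thus $y w c_j \in X_q$, and $c_j = w^* y^* (y w c_j)$ lies in $\ca(X)$.
\end{proof}

\subsection{Prescribing the algebra and the Fell bundle}

\begin{theorem}\label{T:Ore}
Let $(G, P)$ be an Ore pair.
If $P$ is not totally ordered, then every separable unital purely infinite simple C*-algebra is isomorphic to $\O_X$ for a product system $X$ of Hilbert spaces over $P$.
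When $G$ is amenable, the converse holds as well.
\end{theorem}

\begin{proof}
Let $C$ be such an algebra, placed in degree $e$, and let $H_\omega$ be the GNS space of a pure state.
Take $H^j_k$ to be a copy of $H_\omega$ for $k \in L$, and to be zero otherwise.
By Remark \ref{R:regrade} we have $D \simeq C$.
Proposition \ref{P:encode} with $N_0 = C$ gives a product system that generates the $G$-graded algebra $D$.
Proposition \ref{P:recognition}(a) then shows that $\O_X \simeq C$.

Suppose now that $P$ is totally ordered, and let $X$ be a product system of Hilbert spaces over $P$.
For $r \leq s$ we have $X_r^* X_s \subseteq X_{r^{-1} s}$.
Therefore $(\O_X)_e$ is densely spanned by the algebras $K_r := [X_r X_r^*] \simeq \K(X_r)$, and $K_r K_s \subseteq K_s$ for $r \leq s$.
A finite sum of these algebras is an iterated extension of algebras of compact operators, and so $(\O_X)_e$ is nuclear.
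A Fell bundle over an amenable group with nuclear unit fibre has a nuclear C*-algebra \cite[Chapters 20 and 25]{Exe17}.
Thus $\O_X$ is nuclear when $G$ is amenable.
On the other hand, every separable C*-algebra embeds in a separable unital purely infinite simple one \cite{Kum04}, so some of the latter are not even exact.
\end{proof}

To prescribe the grading we need more incomparable elements.
We call an Ore pair \emph{wide} if $G = P^{-1} P$ and $G$ is not covered by finitely many right translates of $P \cup P^{-1}$.
The second condition holds whenever there is a homomorphism $G \to \bZ$ with infinite kernel that is finite-to-one on $P$, since the kernel then meets each translate in a finite set.
In particular, $\bZ_+^d$ for $d \geq 2$ and the braid monoids on at least three strands give wide pairs.

\begin{theorem}\label{T:bundle}
Let $(G, P)$ be a wide Ore pair.
Let $\B = \{\B_k\}_{k \in G}$ be an aperiodic Fell bundle with non-zero separable fibres, such that $\B_e$ is unital, purely infinite and simple.
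Then $\B$ is isomorphic to the strong covariance bundle of a product system $X$ of Hilbert spaces over $P$.
In particular, there is an equivariant $*$-isomorphism $\ca_\lambda(\B) \simeq \O_X$.
\end{theorem}

\begin{proof}
Since $P^{-1} P = G \neq P \cup P^{-1}$, the semigroup $P$ is not totally ordered.
Let $C := \ca_\lambda(\B)$, let $\omega$ be a pure state of $\B_e$, and let each $H^j$ be a copy of the GNS space of $\omega \bE$.
For every $k \in G$ the non-zero ideal $[\B_k^* \B_k]$ equals $\B_e$, and so $H^j_k \neq (0)$.
In particular (\ref{eq:letters}) holds.
By Proposition \ref{P:absorb}, the algebra $D = \T(C, H)$ is equivariantly isomorphic to $C$.
In view of Proposition \ref{P:recognition}(b), it suffices to find a product system that generates the $G$-graded algebra $D$.

The algebra $D$ is generated by a countable set of letters and homogeneous elements of $C$.
Let $x$ be one of them, of degree $h$.
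By wideness there is a $k \in G$ such that
\[
k, \, kh \notin P \cup P^{-1} \cup P g^{-1}.
\]
Then $k$ and $kh$ lie in $L$.
Moreover, $k^{-1} r$ and $(kh)^{-1} r$ lie in $\Delta$ for all $r \in P$.
Choose unit vectors $y \in H^0_k$ and $y' \in H^0_{kh}$.
For $r \in P \setminus \{e\}$, three applications of Proposition \ref{P:words}(a) give
\[
y \, x \, (y')^* \, Y^j_r \subseteq y \, x \, Y^j_{(kh)^{-1} r} \subseteq y \, Y^j_{k^{-1} r} \subseteq Y^j_r.
\]
The same argument applies to the adjoint, and so $y x (y')^* \in N$.

Let $N_0$ be the unital C*-algebra generated by these elements, one for each generator $x$, and let $X$ be given by Proposition \ref{P:encode}.
Then $\ca(X)$ contains $y$, $y'$ and $y x (y')^*$.
Hence it contains $x = y^* (y x (y')^*) y'$, and so $\ca(X) = D$.
\end{proof}

\subsection{Applications and remarks}

A \emph{Kirchberg algebra} is a separable nuclear purely infinite simple C*-algebra; we do not include the UCT in the definition.

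\begin{corollary}\label{C:Kirchberg}
Let $d \geq 2$.
Every unital Kirchberg algebra is isomorphic to $\O_X$ for a Fowler product system $X$ over $\bZ_+^d$ with $X_p \simeq \ell^2$ for all $p \neq 0$.
In particular, any two countable abelian groups occur as the K-groups of such an algebra, with the class of the unit prescribed arbitrarily.
\end{corollary}

\begin{proof}
Let $C$ be a unital Kirchberg algebra.
By Kirchberg's absorption theorem \cite[Theorem 7.2.6]{Ror02} we have $C \simeq C \otimes \O_\infty^{\otimes (d-2)}$.
Take the spaces $E$ and $F$ of Theorem \ref{T:rank two} in the first tensor factor, and the canonical Hilbert space in each copy of $\O_\infty$.
Their products form a Fowler product system that generates this simple $\bZ^d$-graded algebra, and Proposition \ref{P:recognition}(a) applies.
The last assertion follows since all such invariants are attained by unital Kirchberg algebras \cite[Section 4.3]{Ror02}.
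\end{proof}

\begin{corollary}
Every separable nuclear C*-algebra satisfies the UCT if and only if $\O_X$ does, whenever it is nuclear and $X$ is a Fowler product system of Hilbert spaces over $\bZ_+^2$.
\end{corollary}

\begin{proof}
Every separable nuclear C*-algebra is KK-equivalent to a unital Kirchberg algebra \cite[Section 8.4]{Ror02}, and the UCT is invariant under KK-equivalence.
Now apply Corollary \ref{C:Kirchberg}.
\end{proof}

\begin{corollary}
Let $(G, P)$ be a wide Ore pair, and consider a pointwise outer action of $G$ on a separable unital purely infinite simple C*-algebra $B$.
Then the reduced crossed product $B \rtimes_r G$, with its dual coaction, is equivariantly isomorphic to $\O_X$ for a product system $X$ of Hilbert spaces over $P$.
\end{corollary}

\begin{proof}
By Kishimoto's theorem \cite{Kis81}, the Fell bundle of a pointwise outer action on a simple C*-algebra is aperiodic; see also \cite{KM18}.
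So Theorem \ref{T:bundle} applies.
\end{proof}

\begin{remark}[K-theory]
Over $\bZ_+$, the exact sequence of Pimsner and Katsura \cite{Kat04, Pim97} computes the K-theory of the boundary quotient, up to extension, from the coefficient algebra and one fibre.
The systems of Corollary \ref{C:Kirchberg} all have the same coefficient algebra and the same fibres, yet their K-groups are arbitrary.
So no sequence built from these data alone can hold for all product systems over $\bZ_+^2$, even when the boundary quotient is assumed to be nuclear.
\end{remark}

\begin{remark}[Questions]
The systems in Theorems \ref{T:Ore} and \ref{T:bundle} use the freedom of \cite{Kak21} that $[X_p X_q]$ may be smaller than $X_{pq}$.
We do not know for which semigroups these two theorems hold with Fowler product systems; for Theorem \ref{T:bundle} we do not know this even over $\bZ_+^2$.
The Ore condition is essential to Proposition \ref{P:recognition}, and it would be interesting to determine the range of $X \mapsto \O_X$ without it.
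\end{remark}

\end{document}
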